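# A linear hierarchy of topological chromatic bounds, and the exact strength of Sarkaria's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoušek and Ziegler showed that the classical topological lower bounds for the chromatic number are almost linearly ordered. We show that the order becomes linear when each bound is optimized over set systems. We identify the optimized Sarkaria bound with the stable coindex of the box complex, and the altermatic number with the coindex of its suspension, up to the usual additive constants. Every step from the colorability defect up to the cohomological bound can have an arbitrarily large gap. For a fixed set system, the Bárány bound is at least the minimum of 3 and the colorability defect, and it can equal 3 when the defect is polynomially large. These results answer two questions of Matoušek and Ziegler and one of Daneshpajouh and Meunier.

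## 1. Introduction

### 1.1 The bounds

Throughout, $G$ is a finite simple graph with at least one edge.

For a free $\mathbb Z_2$-space $X$, let $\operatorname{ind}X$ be the least $m$ with a $\mathbb Z_2$-map $X\to S^m$, with $\operatorname{ind}\emptyset=-1$. Let $\operatorname{coind}X$ be the largest $m$ with a $\mathbb Z_2$-map $S^m\to X$. Let $\operatorname{ht}X$ be the largest $m$ with $w^m\ne0$, where $w\in H^1(X/\mathbb Z_2;\mathbb F_2)$ classifies the double cover. Write $\Sigma^kX=X*S^{k-1}$.

Let $B(G)$ and $B_0(G)\simeq\Sigma B(G)$ be the box complexes of [MZ], recalled in Section 2. Put
$$c_k(G)=\operatorname{coind}\Sigma^kB(G)-k+2,\qquad c_\infty(G)=\sup_k c_k(G).$$
Suspending maps shows that $c_0\le c_1\le\cdots$. The first two terms are the familiar bounds $\operatorname{coind}B(G)+2$ and $\operatorname{coind}B_0(G)+1$.

A *set system* $\mathcal F$ is a family of nonempty subsets of $[n]$. Its Kneser graph $\mathrm{KG}(\mathcal F)$ joins disjoint members. Call a subset of $[n]$ *heavy* if it contains a member of $\mathcal F$. The other subsets form a simplicial complex $K$.

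For $x\in\mathbb R^n$ let $x^+=\{i:x_i>0\}$ and $x^-=\{i:x_i<0\}$. Call a sign vector $x\in\{0,\pm1\}^n$ *light* if neither $x^+$ nor $x^-$ is heavy. The light sign vectors are the faces of the deleted join $K^{*2}_\Delta$. The following are lower bounds for $\chi(\mathrm{KG}(\mathcal F))$.

- **Dol'nikov–Kříž.** The colorability defect $\operatorname{cd}(\mathcal F)$ is the least number of zeros in a light sign vector.
- **Bárány.** $\operatorname{ba}(\mathcal F)$ is the largest $d$ for which there are $v_1,\dots,v_n\in\mathbb R^{d-1}$ such that $\{i:\langle u,v_i\rangle>0\}$ is heavy for every $u\neq0$.
- **Sarkaria.** $\operatorname{sa}(\mathcal F)=n-1-\operatorname{ind}K^{*2}_\Delta$.

The Bárány bound also has a Gale dual form. If $K$ is a subcomplex of the boundary of an $(n-d)$-polytope with vertex set $[n]$, then $\operatorname{ba}(\mathcal F)\ge d$ [MZ, §6].

Let $\operatorname{Cd}(G)$, $\operatorname{Ba}(G)$, $\operatorname{Sa}(G)$ be the maxima of these three numbers over all $\mathcal F$ admitting a homomorphism $\mathrm{KG}(\mathcal F)\to G$. They measure the best bound on $\chi(G)$ that each method can certify.

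Let $\operatorname{alt}(x)$ be the length of a longest alternating subsequence of nonzero entries of $x$. Let $\operatorname{alt}(\mathcal F)$ be its maximum over light $x$. Let $\operatorname{salt}(\mathcal F)$ be its maximum over those $x$ for which $x^+,x^-$ are not both heavy. The *altermatic number* $\zeta(G)$ and the *strong altermatic number* $\zeta_s(G)$ of Alishahi and Hajiabolhassan [AH1] are the maxima of $n-\operatorname{alt}(\mathcal F)$ and $n+1-\operatorname{salt}(\mathcal F)$ over the same systems. Their definition requires $\mathrm{KG}(\mathcal F)$ to be homomorphically equivalent to $G$, which gives the same values by [AH3, Lemma 2].

### 1.2 Previous results

The Hierarchy Theorem of Matoušek and Ziegler [MZ] states that, for $G=\mathrm{KG}(\mathcal F)$,
$$\max\{\operatorname{cd}(\mathcal F),\operatorname{ba}(\mathcal F)\}\le\operatorname{sa}(\mathcal F)\le\operatorname{ind}B_0(G)+1\le\operatorname{ind}B(G)+2\le\chi(G).$$
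Later work, notably [ST, AH1, AH2], added
$$\operatorname{Cd}\le\zeta\le c_1,\qquad \zeta_s\le c_0\le c_1\le\operatorname{ht}B+2\le\operatorname{ind}B_0+1;$$
see also the survey [DM]. In 2026 Daneshpajouh [Da] constructed graphs with $c_0=3$ and $c_1$ arbitrarily large. To my knowledge, the following questions have remained open.

1. Is the Bárány bound always at least the Dol'nikov–Kříž bound? [MZ, §4]
2. Can the Bárány bound be smaller than the Sarkaria bound? [MZ, §4]
3. Can the colorability defect exceed $\operatorname{coind}B(G)+2$? [DM, Question 4]

### 1.3 New results

**Theorem 1 (linear hierarchy).** *For every $G$,*
$$\operatorname{Cd}(G)\ \le\ \operatorname{Ba}(G)=\zeta_s(G)=c_0(G)\ \le\ \zeta(G)=c_1(G)\ \le\ \operatorname{Sa}(G)=c_\infty(G)\ \le\ \operatorname{ht}B(G)+2 .$$
*The maxima $\operatorname{Ba},\zeta_s,\zeta,\operatorname{Sa}$ are attained by systems whose Kneser graphs are homomorphically equivalent to $G$.*

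The main new statements are $\operatorname{Cd}\le c_0$, which answers Question 3 negatively, and the identities $\zeta=c_1$ and $\operatorname{Sa}=c_\infty$. The identities $\operatorname{Ba}=\zeta_s=c_0$ can also be deduced quickly from results of Schultz [Sc] and Simonyi–Tardos [ST].

**Theorem 2 (all four gaps are unbounded).**

(a) *Fix $d\ge2$. For all large $q$, the Schrijver graph $G=\mathrm{SG}(2q+d-2,q)$ has $\operatorname{Cd}(G)=2$, although $\operatorname{Ba}(G)=\chi(G)=d$.*

(b) *There are graphs with $\operatorname{Ba}=3$ and $\zeta$ arbitrarily large.*

(c) *For every $m\ge2$ there is a graph with $\operatorname{Sa}\ge m+2$ and $c_k\le k+3$ for all $k\ge0$. In particular, $\operatorname{Ba}\le3$ and $\zeta\le4$.*

(d) *For every $j\ge1$ there is a graph with $\operatorname{Sa}\le 2j+3$ and $\operatorname{ht}B+2\ge2^{j+1}+1$.*

Part (b) is Daneshpajouh's theorem combined with Theorem 1. The gap in (a) was observed in [MZ] for one particular set system; here it holds for all systems at once. Part (c) shows that Sarkaria's method can be arbitrarily stronger than the coindex of any fixed suspension.

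**Theorem 3 (a fixed set system).**

(a) *Every $\mathcal F$ satisfies $\operatorname{ba}(\mathcal F)\ge\min\{\operatorname{cd}(\mathcal F),3\}$.*

(b) *There is $c>0$ such that, for all large $n$, some $\mathcal F$ on $[n]$ has*
$$\operatorname{ba}(\mathcal F)=3,\qquad \operatorname{sa}(\mathcal F)\ge\operatorname{cd}(\mathcal F)\ge c\,n^{1/4}(\ln n)^{-5/4}.$$

So the answer to Question 1 is no for a fixed system, and (a) is the best possible substitute. The answer becomes yes when the system may be changed. The answer to Question 2 is yes in both senses.

## 2. Preliminaries and upper bounds

The complex $B_0(G)$ has vertices $\pm v$ for $v\in V(G)$. A set of vertices is a simplex if $u,v$ are adjacent whenever it contains $+u$ and $-v$. We realize $B_0(G)$ in the $\ell_1$-sphere of $\mathbb R^{V(G)}$.

We need only the $\mathbb Z_2$-homotopy type of $B(G)$, which is that of the Hom complex (see [DM, §3]). The latter is the space $H(G)$ of pairs $(\alpha,\beta)$ of probability vectors on $V(G)$ such that every vertex of $\operatorname{supp}\alpha$ is adjacent to every vertex of $\operatorname{supp}\beta$. The involution swaps $\alpha$ and $\beta$.

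We use three standard facts.

- **(F1)** $B_0(G)$ is $\mathbb Z_2$-homotopy equivalent to $\Sigma B(G)$. Every finite free simplicial $\mathbb Z_2$-complex is $\mathbb Z_2$-homotopy equivalent to some $B(G)$ [Cs].
- **(F2)** Let $Q^n_m$ be the $m$-skeleton of $[-1,1]^n$, that is, the set of points with at most $m$ coordinates in $(-1,1)$. It is $(m-1)$-connected, so there is an odd map $S^m\to Q^n_m$ [Ma, Proposition 5.3.2].
- **(F3)** Suppose two open sets cover a finite complex. If one class vanishes on the first and another on the second, their product is zero. This holds in cohomology and in K-theory.

**Lemma 4.** *Let $X$ be a finite free simplicial $\mathbb Z_2$-complex and $k\ge1$. The following are equivalent.*

1. *There is a $\mathbb Z_2$-map $S^N\to\Sigma^kX$.*
2. *There is an odd map $\Phi:S^N\to\mathbb R^k$ whose zero set has a $\mathbb Z_2$-map to $X$.*
3. *$S^N=U\cup W$ for invariant open sets with $\mathbb Z_2$-maps $U\to X$ and $W\to S^{k-1}$.*

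*Proof.* For $1\Rightarrow2$, compose with the map $(1-\tau)x\oplus\tau s\mapsto\tau s$ on the join.

For $2\Rightarrow3$, realize $X$ as a symmetric subcomplex of a cross-polytope boundary. It is an equivariant retract of an invariant neighborhood in Euclidean space. Extend the map on $\Phi^{-1}(0)$ by Tietze's theorem, take the odd part, and retract. This defines the map on an invariant neighborhood $U$ of $\Phi^{-1}(0)$. Take $W=\{\Phi\ne0\}$.

For $3\Rightarrow1$, use an invariant partition of unity. ∎

In situation 3, the class $w^{\operatorname{ht}X+1}$ vanishes on the image of $U$ in $\mathbb RP^N$, and $w^k$ vanishes on the image of $W$. By (F3), $N\le\operatorname{ht}X+k$. Hence $c_\infty(G)\le\operatorname{ht}B(G)+2$. In particular, $c_\infty(G)=c_k(G)$ for all large $k$.

**Lemma 5.** *Let $\varphi:\mathrm{KG}(\mathcal F)\to G$ be a homomorphism. For $j=1,2$, let $U_j$ be the set of $x\in\mathbb R^n$ for which at least $j$ of the sets $x^+,x^-$ are heavy. There are $\mathbb Z_2$-maps $U_2\to H(G)$ and $U_1\to B_0(G)$.*

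*Proof.* Put
$$\alpha(x)=\sum_{F\in\mathcal F}\max\Bigl\{0,\min_{i\in F}x_i\Bigr\}\,e_{\varphi(F)}.$$
This vector is nonzero exactly when $x^+$ is heavy. Every vertex of $\operatorname{supp}\alpha(x)$ is adjacent to every vertex of $\operatorname{supp}\alpha(-x)$. Normalize $(\alpha(x),\alpha(-x))$ and $\alpha(x)-\alpha(-x)$, respectively. ∎

**Corollary 6.** $\operatorname{Ba}(G)\le c_0(G)$ *and* $\operatorname{Sa}(G)\le c_\infty(G)$.

*Proof.* If $v_1,\dots,v_n$ witness $\operatorname{ba}(\mathcal F)=d\geq 2$, then $u\mapsto(\langle u,v_i\rangle)_i$ is an odd map $S^{d-2}\to U_2$. So $d\le c_0(G)$.

Now let $k=\operatorname{ind}K^{*2}_\Delta+1$. In the $\ell_1$-sphere $S^{n-1}$, the complex $K^{*2}_\Delta$ is the complement of $U_1$. Extend its $\mathbb Z_2$-map into $S^{k-1}$ to an odd map $S^{n-1}\to\mathbb R^k$. The zero set lies in $U_1$. Lemmas 4 and 5 give a $\mathbb Z_2$-map $S^{n-1}\to\Sigma^kB_0(G)$; for $k=0$, Lemma 5 alone suffices. Thus $c_{k+1}(G)\ge n-k=\operatorname{sa}(\mathcal F)$. ∎

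The second argument is a form of Sarkaria's inequality [Ma].

## 3. The colorability defect is at most $c_0$

Let $\mathrm{KG}(\mathcal F)\to G$ and $t=\operatorname{cd}(\mathcal F)$. Since $c_0(G)\ge2$, we may assume $t\ge3$. On $[-1,1]^n$ define
$$p(x)=\max_{F\in\mathcal F}\min_{i\in F}x_i,\qquad h(x)=p(x)-p(-x)+\frac1{2n}\sum_i x_i .$$
The function $h$ is continuous, odd, and strictly increasing in each coordinate.

Let $x\in Q^n_{t-1}$. Replacing its coordinates in $(-1,1)$ by zeros gives a sign vector that is not light. Hence $\max\{p(x),p(-x)\}=1$. If also $h(x)=0$, then $|p(x)-p(-x)|\le\frac12$, so both numbers are positive. Therefore
$$Q^n_{t-1}\cap h^{-1}(0)\subseteq U_2. \tag{1}$$

For $y\in Q^n_{t-2}$ and $0\le s\le n$ put
$$\gamma(y,s)_i=\min\{1,\ y_i+2\max\{0,s-i+1\}\},\qquad \gamma(y,-s)=-\gamma(-y,s).$$
For positive $s$, this raises the coordinates of $y$ to $1$ one at a time. For negative $s$, it lowers them to $-1$ one at a time. Thus $\gamma(y,\cdot)$ is a coordinatewise nondecreasing path in $Q^n_{t-1}$ from $(-1,\dots,-1)$ to $(1,\dots,1)$. Its image contains exactly one point $\rho(y)$ at which $h=0$.

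The graph of $\rho$ is a continuous image of the compact set $\{(y,s):h(\gamma(y,s))=0\}$. It is therefore closed, and $\rho$ is continuous. By uniqueness, $\rho$ is odd. Now (F2), (1) and Lemma 5 give $\mathbb Z_2$-maps
$$S^{t-2}\to Q^n_{t-2}\xrightarrow{\ \rho\ }U_2\to H(G).$$
Hence $t\le c_0(G)$. ∎

## 4. From equivariant maps to set systems

Fix $N\ge1$. For $n>N$ put
$$\mathcal A=\{x\in\{0,\pm1\}^n:\operatorname{alt}(x)>n-N\},\qquad v_i=(-1)^i\bigl(1,\tfrac in,\dots,(\tfrac in)^{N-1}\bigr)\in\mathbb R^N.$$
Then $\langle u,v_i\rangle=(-1)^iP_u(i/n)$, where $P_u$ is the polynomial with coefficient vector $u$.

Part (a) of the next lemma is the classical property of the moment curve. Part (b) is a sign-vector version of Schultz's homomorphisms from Schrijver graphs to Borsuk graphs [Sc].

**Lemma 7.**

(a) *For $u\ne0$, the sign vector of $(\langle u,v_i\rangle)_i$ lies in $\mathcal A$.*

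(b) *Given $\varepsilon>0$, for all large $n$ there is an odd function $z:\mathcal A\to S^{N-1}$ such that $|z(x)+z(y)|<\varepsilon$ whenever $x^+\cap y^+=\emptyset$.*

*Proof.* (a) Let $x$ be the sign vector; it is nonzero because $\deg P_u<n$. Choose a polynomial $R$ of degree $\operatorname{alt}(x)-1$ such that $R(i/n)$ has sign $x_i$ whenever $x_i\ne0$. If $x\notin\mathcal A$, then $\deg(P_uR)\le n-2$, so
$$\sum_i(-1)^i\binom{n-1}{i-1}P_u(i/n)R(i/n)=0 .$$
But all terms are nonnegative, and some are positive.

(b) Put $Z(x)=\sum_ix_iv_i$. For $x\in\mathcal A$, choose $J\subseteq[n]$ of size $N-1$ such that the entries of $x$ outside $J$ are nonzero and alternate. Let $u$ be a unit vector with $P_u(s)$ proportional to $\prod_{j\in J}(s-j/n)$.

The numbers $\langle u,v_i\rangle$ vanish on $J$ and alternate in sign outside $J$. Consequently
$$|Z(x)|\ge|\langle u,Z(x)\rangle|=\sum_i|P_u(i/n)|\ge\delta n$$
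for large $n$, where $\delta>0$ depends only on $N$. Indeed, $\int_0^1|P_u|$ has a positive minimum over unit vectors $u$, and the Riemann sums converge uniformly in $u$.

Every $x\in\mathcal A$ has fewer than $N$ zeros and satisfies $\sum_i x_i\ge-N$. Suppose $x^+\cap y^+=\emptyset$. Then $x_i+y_i>0$ only where one summand is zero. So the positive entries of $x+y$ sum to at most $2N$, and hence $\|x+y\|_1\le6N$. This gives $|Z(x)+Z(y)|\le6N^{3/2}$. The function $z=Z/|Z|$ works for large $n$. ∎

### Attaining $c_0$

Let $N=c_0(G)-1$. Take a $\mathbb Z_2$-map $S^{N-1}\to H(G)$; it has the form $a\mapsto(\alpha(a),\alpha(-a))$. Let $\lambda(a)$ be a vertex of largest weight in $\alpha(a)$. That weight is at least $1/|V(G)|$. By uniform continuity, there is $\varepsilon>0$ such that $|a+b|<\varepsilon$ implies $\lambda(b)\in\operatorname{supp}\alpha(-a)$. In that case $\lambda(a)$ and $\lambda(b)$ are adjacent.

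Apply Lemma 7(b), and put $\mathcal F=\{x^+:x\in\mathcal A\}$. For each member choose one $x$ representing it, and send the member to $\lambda(z(x))$. This is a homomorphism $\mathrm{KG}(\mathcal F)\to G$.

Both sides of every $x\in\mathcal A$ are heavy. Hence $\operatorname{salt}(\mathcal F)\le n-N$, and Lemma 7(a) gives $\operatorname{ba}(\mathcal F)\ge N+1$. Thus $\zeta_s(G)\ge c_0(G)$ and $\operatorname{Ba}(G)\ge c_0(G)$.

### Attaining $c_{k+1}$ for $k\ge0$

Let $N=c_{k+1}(G)+k$. Let $L$ be the join of $B_0(G)$ with the cross-polytope boundary on vertices $\pm e_1,\dots,\pm e_k$. By (F1), there is a $\mathbb Z_2$-map $f:S^{N-1}\to L$.

Let $\lambda(a)$ be a vertex with largest barycentric coordinate in $f(a)$, chosen so that $\lambda(-a)=-\lambda(a)$. As before, there is $\varepsilon>0$ such that $\lambda(a),\lambda(b)$ lie in a common simplex whenever $|a-b|<\varepsilon$. Apply Lemma 7(b), and write $\ell=\lambda\circ z$. For $x,y\in\mathcal A$,
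$$x^+\cap y^+=\emptyset\quad\Longrightarrow\quad \ell(x)\text{ and }-\ell(y)\text{ lie in a common simplex of }L. \tag{2}$$

Define
$$\mathcal F=\{x^+:\ x\in\mathcal A,\ \ell(x)=+v\text{ for some }v\in V(G)\}.$$
Send each member to one such $v$. By (2), this is a homomorphism $\mathrm{KG}(\mathcal F)\to G$.

If $\ell(x)=\pm v$ with $v\in V(G)$, then one side of $x$ is heavy. So every light $x\in\mathcal A$ has $\ell(x)\in\{\pm e_1,\dots,\pm e_k\}$. For $k=0$ there is no such $x$. Then $\operatorname{alt}(\mathcal F)\le n-N$, and $\zeta(G)\ge c_1(G)$.

For general $k$, combine $\ell$ with the alternation labeling used in [Zi, AH1]. For nonzero light $x$, let $\sigma(x)$ be its first nonzero entry, and put
$$\mu(x)=\begin{cases}\ell(x),&x\in\mathcal A,\\ \sigma(x)\,e_{k+\operatorname{alt}(x)},&x\notin\mathcal A.\end{cases}$$
This is an odd function into $\{\pm e_1,\dots,\pm e_{k+n-N}\}$. We claim that $\mu(x)\ne-\mu(y)$ whenever $x^+\subseteq y^+$ and $x^-\subseteq y^-$.

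- If both vectors lie in $\mathcal A$, apply (2) to $x$ and $-y$.
- If exactly one does, their labels have different indices.
- If neither does, then $\sigma(x)\ne\sigma(y)$ forces $\operatorname{alt}(y)>\operatorname{alt}(x)$.

So $\mu$ is a simplicial $\mathbb Z_2$-map from the barycentric subdivision of $K^{*2}_\Delta$ to a cross-polytope sphere $S^{k+n-N-1}$. Therefore $\operatorname{sa}(\mathcal F)\ge N-k=c_{k+1}(G)$. Taking $k$ large gives $\operatorname{Sa}(G)\ge c_\infty(G)$.

### Completion of the proof of Theorem 1

The reverse inequalities are Corollary 6 and the known bounds $\zeta_s\le c_0$ and $\zeta\le c_1$ [AH2]. Sections 2 and 3 give the two outer inequalities.

To obtain homomorphic equivalence, take any set system whose Kneser graph is isomorphic to $G$. Replace its ground elements by disjoint intervals of $N+1$ integers in $[n]$, with $n$ large, and add the resulting sets to $\mathcal F$.

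Every $x\in\mathcal A$ has a positive entry in each such interval. Hence every new set meets every old one. The Kneser graph gains a disjoint copy of $G$, and adding sets decreases none of the bounds. ∎

## 5. Systems of defect at least three

Call $A\subseteq[n]$ *balanced* if $A$ and its complement $A^c$ are both heavy.

**Lemma 8.** *If $\operatorname{cd}(\mathcal F)\ge2$, every heavy set contains a balanced set. If $\operatorname{cd}(\mathcal F)\ge3$, any balanced set $A$ can be changed into any balanced set $B$ by switching the elements of $A\triangle B$ one at a time, each once, so that all intermediate sets are balanced.*

*Proof.* Let $A$ be a minimal heavy set and $i\in A$. The sign vector with sides $A\setminus\{i\}$ and $A^c$ has one zero. So $A^c$ is heavy.

For the second statement, use induction on $|A\triangle B|$. If $A$ and $B$ are nested, every set between them is balanced. Otherwise choose $i\in A\setminus B$ and $j\in B\setminus A$. The sign vector with sides $A\setminus\{i\}$ and $A^c\setminus\{j\}$ has two zeros, so one side is heavy. Accordingly, $A\setminus\{i\}$ or $A\cup\{j\}$ is balanced. ∎

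**Proof of Theorem 3(a).** Always $\operatorname{ba}\ge1$. If $\operatorname{cd}\ge2$, take a balanced set $A$, and put $\epsilon_i=1$ on $A$ and $\epsilon_i=-1$ on $A^c$. These vectors in $\mathbb R^1$ show $\operatorname{ba}\ge2$.

If $\operatorname{cd}\ge3$, take the sequence $A=A_0,A_1,\dots,A_n=A^c$ given by Lemma 8. Renumber so that $i$ is switched at step $i$. Put
$$\theta_i=\frac{i\pi}{n+1},\qquad v_i=\epsilon_i(\cos\theta_i,\sin\theta_i).$$
For $u=(-\sin\theta,\cos\theta)$ with $0\le\theta\le\pi$, we have $\langle u,v_i\rangle=\epsilon_i\sin(\theta_i-\theta)$. The positive entries form some $A_j$, and the negative entries form some $A_{j'}^c$. This also holds at $\theta=\theta_i$, since $A_{i-1}$ and $A_i$ are nested. Both sets are heavy, so $\operatorname{ba}\ge3$. ∎

**Proof of Theorem 2(a).** The graph $G$ is the Kneser graph of the $q$-subsets of $[2q+d-2]$ with no two cyclically consecutive elements. Schrijver's theorem and its proof give $\operatorname{Ba}(G)=\chi(G)=d$; see [MZ, §6]. The system $\{\{1\},\{2\}\}$ gives $\operatorname{Cd}(G)\ge2$.

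Put $r=2d-2$, and choose $\varepsilon>0$ with $(8r+3)\varepsilon\le2/\sqrt{d-1}$. To a vertex $S$ of $G$ associate the sign vector with sides $S$ and its cyclic shift $S+1$. It has alternation $2q$. For large $q$, Lemma 7(b) with $N=d-1$ therefore assigns unit vectors in $\mathbb R^{d-1}$ to the vertices of $G$, so that the vectors of adjacent vertices have sum of norm less than $\varepsilon$.

Suppose $\mathrm{KG}(\mathcal F)\to G$ and $\operatorname{cd}(\mathcal F)\ge3$. Choosing a member of $\mathcal F$ inside each heavy set $A$ gives unit vectors $\psi(A)$ with
$$|\psi(A)+\psi(B)|<\varepsilon\qquad\text{for disjoint heavy }A,B.$$
If $A\subseteq B$ are balanced, comparing both with $B^c$ gives $|\psi(A)-\psi(B)|<2\varepsilon$.

Now let $A,B$ be balanced with $|A\cap B|\le2r$. The sequence from $A$ to $B^c$ in Lemma 8 has at most $2r$ deletions, so it splits into at most $4r+1$ monotone stretches. Hence
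$$|\psi(A)+\psi(B)|<(8r+3)\varepsilon\le 2/\sqrt{d-1}. \tag{3}$$

Let $\mathcal F'$ consist of all sets $C$ for which some balanced set $A_C$ satisfies $|A_C\setminus C|\le r$. Color $C$ by the index and sign of a coordinate of $\psi(A_C)$ of largest absolute value. There are $r$ colors, and that absolute value is at least $1/\sqrt{d-1}$.

If $C\cap C'=\emptyset$, then $|A_C\cap A_{C'}|\le2r$, so the colors differ by (3). Thus $\emptyset\notin\mathcal F'$ and $\chi(\mathrm{KG}(\mathcal F'))\le r$.

On the other hand, take a sign vector with at most $r$ zeros, and replace its zeros by arbitrary signs. One side of the result is heavy for $\mathcal F$, so it contains a balanced set. The corresponding side of the original vector belongs to $\mathcal F'$. Hence $\operatorname{cd}(\mathcal F')>r$, contradicting the Dol'nikov–Kříž bound. ∎

## 6. Large defect with Bárány bound three

We prove Theorem 3(b). The aim is a family of sets with large pairwise intersections such that, for every generic configuration in $\mathbb R^3$, some member lies in a closed halfspace. Put
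$$L=\ln n,\qquad t=\lfloor cn^{1/4}L^{-5/4}\rfloor,\qquad M=\lceil1152\,nL\rceil .$$
Let $q$ be the largest odd integer at most $n/(1080\,t^2L)$, and put $D=\lceil4nL/q\rceil$. Then $D=O(t^2L^2)$. If $c$ is small enough, then for all large $n$,
$$t\ge3,\qquad D\ge4t,\qquad M\le\lfloor n/(8D)\rfloor^2\le n^2 .$$

### Step 1: many separated halfspaces

Call $v=(v_1,\dots,v_n)$ in $\mathbb R^3$ *generic* if any three of the vectors are independent. Let $T(v)$ be the set of $x\in\{\pm1\}^n$ for which some $u\ne0$, orthogonal to two of the $v_i$, satisfies $x_i\langle u,v_i\rangle\ge0$ for all $i$. Note that $T(v)=-T(v)$.

**Claim.** *For generic $v$, the set $T(v)$ contains a set $S$ of $M$ vectors such that*
$$\sum_ix_i\ge0\quad(x\in S),\qquad |\langle x,x'\rangle|\le n-2D\quad(x\ne x'\in S). \tag{4}$$

It suffices to arrange the second condition, since vectors can then be replaced by their negatives. That condition is unaffected by linear changes of coordinates and by multiplying individual $v_i$ by nonzero scalars. So assume $v_i=(s_i,h_i,1)$, where $\lfloor n/2\rfloor$ "left" points have $s_i<0$ and the remaining "right" points have $s_i>0$.

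Fix integers $1\le a,b\le n/8$, and consider the slopes $(h_i-\beta)/s_i$ as functions of $\beta$. Subtract the $b$-th largest right slope from the $a$-th smallest left slope. The difference is continuous and tends to $\pm\infty$ as $\beta\to\pm\infty$, so it vanishes for some $\beta$.

The line through $(0,\beta)$ with this common slope contains one left point and one right point. By genericity it contains no others. Exactly $a$ left points and $b$ right points lie on or above it. The vector that is $+1$ precisely on these points belongs to $T(v)$.

Let $a,b$ range over multiples of $D$. This gives at least $M$ vectors. Their pairwise Hamming distances are at least $D$. They are at most $n/2$, because each vector has at most $n/4$ positive entries. The claim follows.

The set $T(v)$ is determined by the signs of the determinants $\det(v_i,v_j,v_k)$. Warren's theorem [Wa] says that $m\ge l$ polynomials of degree at most $d$ in $l$ real variables have at most $(4edm/l)^l$ strict sign patterns. Here this gives at most $(2n^2)^{3n}\le n^{7n}$ patterns.

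We can therefore fix a collection $\mathcal S$ of at most $n^{7n}$ sets $S$, each of size $M$ and satisfying (4), such that $T(v)$ contains one of them for every generic $v$.

### Step 2: a random odd function

For $x\in\{\pm1\}^n$ put $\hat x=n^{-q/2}x^{\otimes q}$, so that $\langle\hat x,\hat y\rangle=(\langle x,y\rangle/n)^q$. Let $\Xi$ be a standard Gaussian vector, and put $g(x)=\langle\Xi,\hat x\rangle$. Since $q$ is odd, so is $g$.

Let $N(x)$ be the Hamming ball of radius $t$ about $x$. Call $x$ *good* if $g>0$ throughout $N(x)$. We show that, with positive probability, every $S\in\mathcal S$ contains a good vector.

Fix $S$. Let $x,x'\in S$ be distinct, and let $y\in N(x)$, $y'\in N(x')$. Then $|\langle y,y'\rangle|\le n-2D+4t\le n-D$. Together with Bernoulli's inequality, this gives
$$|\hat x-\hat y|^2\le 4qt/n,\qquad |\langle\hat y,\hat y'\rangle|\le e^{-qD/n}\le n^{-4}. \tag{5}$$

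Consider
$$Y=\sum_{x\in S}\max\{g(x),0\}=\max_{S'\subseteq S}\Bigl\langle\Xi,\sum_{x\in S'}\hat x\Bigr\rangle .$$
Its mean is $M/\sqrt{2\pi}>M/3$. By (5), it is a $\sqrt{2M}$-Lipschitz function of $\Xi$. A $\Lambda$-Lipschitz function of a standard Gaussian vector falls at least $s$ below its mean with probability at most $e^{-s^2/(2\Lambda^2)}$ [BLM, Theorem 5.6]. Thus
$$\Pr(Y\le M/6)\le e^{-M/144}.$$

Suppose $S$ has no good vector. For each $x\in S$ we can then choose $y_x\in N(x)$ with
$$g(x)-g(y_x)\ge\max\{g(x),0\},$$
taking $y_x=x$ when $g(x)\le0$. So $Y\le\sum_x(g(x)-g(y_x))$ for some choice of $(y_x)$.

For each fixed choice, this sum is a centered Gaussian. By (5), its variance is at most $4qtM/n+4M^2n^{-4}\le5qtM/n$. There are at most $(n+1)^{tM}\le e^{2tLM}$ choices. Hence the probability that some choice gives a sum exceeding $M/6$ is at most
$$\exp\Bigl(2tLM-\frac{nM}{360\,qt}\Bigr)\le e^{-tLM}.$$

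Altogether, $S$ has no good vector with probability at most $2e^{-M/144}\le2n^{-8n}$. By the union bound, we can fix $g$ so that every $S\in\mathcal S$ contains a good vector.

### Step 3: the set system

Let $x,y$ be good vectors with nonnegative coordinate sums. Then $g>0$ on $N(x)$ and $g<0$ on $N(-y)$, so these balls are disjoint. Therefore
$$|x^+\cap y^+|+|x^-\cap y^-|>2t.$$
Also $|x^+\cap y^+|-|x^-\cap y^-|=|x^+|+|y^+|-n\ge0$. Hence $|x^+\cap y^+|>t$.

Let $\mathcal I$ consist of all these sets $x^+$, together with all $(n-1)$-subsets of $[n]$. Any two members of $\mathcal I$, possibly equal, share more than $t$ elements. Let $\mathcal F$ consist of the minimal sets meeting every member of $\mathcal I$. A set is heavy exactly when it meets every member of $\mathcal I$. No singleton is heavy, so $K$ has all $n$ vertices.

If $x$ is light, then $x^+$ misses some $I\in\mathcal I$ and $x^-$ misses some $I'\in\mathcal I$. So $x$ vanishes on $I\cap I'$. Thus $\operatorname{cd}(\mathcal F)>t$.

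Suppose $\operatorname{ba}(\mathcal F)\ge4$. Projecting if necessary, we obtain $v$ in $\mathbb R^3$ with
$$\min_{|u|=1}\ \max_{F\in\mathcal F}\ \min_{i\in F}\ \langle u,v_i\rangle>0.$$
This is an open condition, so we may take $v$ generic. By Steps 1 and 2, some $x\in T(v)$ has $x^+\in\mathcal I$. Let $u$ witness $x\in T(v)$. The set $\{i:\langle-u,v_i\rangle>0\}$ misses $x^+$, so it is not heavy, a contradiction.

Hence $\operatorname{ba}(\mathcal F)\le3$, with equality by Theorem 3(a). Finally, $\operatorname{sa}\ge\operatorname{cd}$ by [MZ]. ∎

## 7. Sarkaria's bound exceeds every fixed suspension bound

We prove Theorem 2(c). The construction is suggested by degree lower bounds for the pigeonhole principle in algebraic proof complexity [Ra], but uses no result from that subject.

Put $r=2^m\ge2m$. Let $\mathcal R$ be the set of nonnegative $r\times(r-1)$ matrices with at most one nonzero entry in each row and each column. Define
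$$X=\Bigl\{(x,y)\in[-1,1]^r\times\mathcal R:\ |x_i|+\sum_jy_{ij}=1\text{ for all }i\Bigr\},$$
with involution $(x,y)\mapsto(-x,y)$. Some row of $y$ is zero, so the involution is free. The space is a compact polyhedron and the involution is linear, so there is an invariant triangulation. By (F1), choose $G$ with $B(G)\simeq_{\mathbb Z_2}X$.

### The upper bound $c_k(G)\le k+3$

Suppose there is a $\mathbb Z_2$-map $S^N\to\Sigma^kX$ with $N\ge2k+2$. Lemma 4 gives an odd map $\Phi:S^N\to\mathbb R^k$ and a $\mathbb Z_2$-map $(x,y):\Phi^{-1}(0)\to X$. For $k=0$, take $\Phi=0$. Extend each $x_i$ to an odd function on $S^N$.

In $P=\mathbb RP^N$, let $Z_i$ be the image of $\{\Phi=0,\ x_i=0\}$, and let $Z_{ij}$ be the image of $\{\Phi=0,\ y_{ij}=1\}$. These are closed sets, and the definition of $X$ gives
$$Z_i=\bigsqcup_{j=1}^{r-1}Z_{ij},\qquad Z_{ij}\cap Z_{i'j}=\emptyset\quad(i\ne i').$$

Over $P\setminus Z_i$, the map $(\Phi,x_i)$ normalizes to an odd map into $S^k$. So $w^{k+1}$ vanishes there, and it is the image of an element of
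$$H^{k+1}(P,P\setminus Z_i;\mathbb F_2)\cong\bigoplus_jH^{k+1}(P,P\setminus Z_{ij};\mathbb F_2).$$
The splitting follows from excision. Since $H^{k+1}(P;\mathbb F_2)=\{0,w^{k+1}\}$, a single summand already has $w^{k+1}$ in its image. Thus $w^{k+1}$ vanishes on $P\setminus Z_{i,j(i)}$ for some $j(i)$.

By the pigeonhole principle, $j(i)=j(i')$ for some $i\ne i'$. The two corresponding open sets cover $P$. By (F3), $w^{2k+2}=0$, contradicting $N\ge2k+2$. Hence $\operatorname{coind}\Sigma^kX\le2k+1$, as required.

### The lower bound $c_r(G)\ge m+2$

We construct an odd map $S^{m+r}\to\mathbb R^r$ whose zero set maps equivariantly to $X$.

**Step 1: placing $m$ pigeons.** Let $C$ be the set of nonnegative vectors in $\mathbb R^r$ with at most $m$ nonzero coordinates. We construct a continuous $s:C\to\mathcal R$ whose vector of row sums $g(b)$ satisfies
$$\operatorname{supp}g(b)\subseteq\operatorname{supp}b,\qquad\|g(b)\|_1=\|b\|_1. \tag{6}$$

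For $I\subseteq[r]$, the matrices in $\mathcal R$ with total sum $1$ and support in the rows $I$ form the chessboard complex $\Delta_{|I|,r-1}$. By [BLVŽ], $\Delta_{a,b}$ is $(a-2)$-connected when $b\ge2a-1$. This applies whenever $1\le|I|\le m$.

We can therefore define $s$ on $C\cap\{\|b\|_1=1\}$ by induction over its simplices, sending the simplex on $I$ into the chessboard complex on the rows $I$. Extend $s$ to $C$ by positive homogeneity.

**Step 2: extending $g$.** For $y\in\mathbb R^r$, let $\theta(y)$ be the maximum of $0$ and the $(m+1)$-st largest coordinate of $y$. Put $\pi(y)_i=\max\{0,y_i-\theta(y)\}$. Then $\pi(y)\in C$, so we may define
$$\Gamma(y)=g(\pi(y))+y-\pi(y).$$
By (6), $\Gamma(y)_i=y_i$ when $y_i\le0$, and $\Gamma(y)_i\ge\min\{y_i,\theta(y)\}$ when $y_i>0$. The coordinate sums of $\Gamma(y)$ and $y$ are equal. There are two consequences.

- **(i)** $\Gamma(y)$ and $y$ lie in a common closed orthant and have the same $\ell_1$-norm.
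- **(ii)** If $\Gamma(y)\in C$, then $y\ge0$ and $\theta(y)=0$. Hence $y\in C$ and $\Gamma(y)=g(y)$.

**Step 3: an even family of equations.** By (F2), take an odd map $\xi:S^m\to Q^r_m$, and put $b(u)_i=1-|\xi(u)_i|$. Then $b(u)=b(-u)\in C$ and $\|b(u)\|_1\le m$. For $(u,y)\in S^m\times\mathbb R^r$ define
$$\tau=\min\{1,\max\{0,\|y\|_1-m\}\},\qquad \Psi(u,y)=(1-\tau)\bigl(\Gamma(y)-b(u)\bigr)+\tau y .$$
The map $\Psi$ is even in $u$. It equals $y$ whenever the Euclidean norm $|y|$ is at least $m+1$.

If $\tau>0$, then (i) gives $\|\Psi(u,y)\|_1\ge\|y\|_1-m>0$. So at a zero of $\Psi$ we have $\Gamma(y)=b(u)$. By (ii),
$$\Psi(u,y)=0\quad\Longrightarrow\quad y\in C\ \text{ and }\ (\xi(u),s(y))\in X. \tag{7}$$

**Step 4: making the equations odd.** Define Clifford matrices by
$$A_0=(u_0),\qquad A_j=\begin{pmatrix}u_jI&A_{j-1}\\A_{j-1}&-u_jI\end{pmatrix}.$$
Then $A(u)=A_m$ is a symmetric $r\times r$ matrix, linear in $u=(u_0,\dots,u_m)$, with $A(u)^2=|u|^2I$.

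Identify $S^{m+r}$ with the boundary of $\{|u|\le1\}\times\{|y|\le m+1\}$ in $\mathbb R^{m+1}\times\mathbb R^r$. Put
$$\Phi(u,y)=\begin{cases}A(u)\,\Psi\bigl(u,A(u)y\bigr),&|u|=1,\\ y,&|y|=m+1.\end{cases}$$
The two formulas agree on the overlap. Since $A(-u)(-y)=A(u)y$ and $\Psi$ is even in $u$, the map $\Phi$ is odd. By (7),
$$(u,y)\mapsto\bigl(\xi(u),\,s(A(u)y)\bigr)$$
is a $\mathbb Z_2$-map $\Phi^{-1}(0)\to X$.

Lemma 4 gives $\operatorname{coind}\Sigma^rX\ge m+r$. By Theorem 1, $\operatorname{Sa}(G)\ge c_r(G)\ge m+2$. ∎

## 8. The cohomological bound exceeds Sarkaria's bound

We prove Theorem 2(d). Let $\nu=2^j$, and let $X$ be the unitary group $\mathrm U(\nu)$ with the smooth free involution $A\mapsto-A$. Triangulate it equivariantly, and choose $G$ with $B(G)\simeq_{\mathbb Z_2}X$. Let $\eta$ denote the complexified tautological line bundle on a real projective space.

The computation of the height is classical (compare [BB]). The Borel fibration of $X$ over $\mathbb RP^\infty$ is the frame bundle of $\eta^{\oplus\nu}$. In its mod $2$ spectral sequence, the generators of $H^*(\mathrm U(\nu))$ transgress to the Chern classes $\binom\nu iw^{2i}$. These vanish for $0<i<\nu$. So all differentials before $d_{2\nu}$ vanish, and $\operatorname{ht}X\ge2\nu-1$.

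For the upper bound on $c_\infty(G)$, it suffices by monotonicity to treat $k=2\kappa$ with $\kappa\ge1$. We use Adams's theorem [Ad, §7] that $1-\eta$ has additive order $2^{\lfloor N/2\rfloor}$ in the complex K-theory of $\mathbb RP^N$. Also $(1-\eta)^2=2(1-\eta)$, because $\eta^2=1$.

Given a $\mathbb Z_2$-map $S^N\to\Sigma^kX$, take $U,W$ as in Lemma 4.

- The odd map $U\to\mathrm U(\nu)$ trivializes $\eta^{\oplus\nu}$ on $U/\mathbb Z_2$. So $\nu(1-\eta)$ vanishes there.
- On $W/\mathbb Z_2$, the class $(1-\eta)^\kappa=2^{\kappa-1}(1-\eta)$ is pulled back from $\mathbb RP^{2\kappa-1}$, where it is zero.

By (F3), their product $2^{j+\kappa}(1-\eta)$ is zero on $\mathbb RP^N$. Hence $\lfloor N/2\rfloor\le j+\kappa$, which gives $N-k\le2j+1$. By Theorem 1, $\operatorname{Sa}(G)=c_\infty(G)\le2j+3$. ∎
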